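\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large Bounds on the automorphism groups of\\ holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we bound the symmetry of a holomorphic VOA in terms of its central charge $c$.
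We prove that its outer automorphism group has order at most $\exp(Cc^3\log c)$ for an absolute constant $C$.
When the weight one space is zero, as it is for the moonshine module, this bounds the full automorphism group.
In that case we also show that the group acts faithfully in weights at most $5c$, and that any abelian group grading the VOA as a simple current extension is generated by $170c^2$ elements.
We assume neither unitarity nor any particular construction of the VOA.
\end{abstract}

\section*{Introduction}
Vertex operator algebras (VOAs) can have remarkably large finite groups of symmetries.
The moonshine module $V^\natural$ of \cite{FLM} has central charge only $24$, yet the Monster acts on it.
Shimakura \cite{Sh} proposed simple current extensions as a general source of such symmetries.
He regarded $V^\natural$ as an extension graded by elementary abelian $2$-groups of several ranks, described their normalizers, and obtained the Monster from an amalgam of three of them.
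Every finite group acts on some tensor power of $V^\natural$, so the size of a symmetry group has to be measured against the central charge.
This leads to a basic question: how large can the symmetry of a holomorphic VOA of central charge $c$ be?

For lattices, the corresponding question was answered by Minkowski \cite{Mi}: the isometry group of a lattice of rank $n$ has order at most $\exp(O(n\log n))$.
For a holomorphic VOA $V$, the continuous part of the symmetry is well understood.
The group $\Aut(V)$ is algebraic \cite{DG}, its identity component is the inner automorphism group $\Inn(V)$ \cite{Ha}, and the Lie algebra $V_1$ is reductive of rank at most $c$ \cite{DM2}.
What remains is the finite group $\Out(V)=\Aut(V)/\Inn(V)$, which is all of $\Aut(V)$ when $V_1=0$.
It has been determined in many examples, including all those with $c=24$ and $V_1\neq0$ \cite{BLS}.
To our knowledge, no explicit bound on its order has been published for general $c$.
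Minkowski's argument does not apply, since $V$ is not known to have an invariant integral form.
Moreover, the weight spaces of weight comparable to $c$ have dimension exponential in $c$.
Jordan's theorem for linear groups on these spaces gives a doubly exponential estimate, and says nothing about abelian subgroups.

In this article, we show that $\log|\Out(V)|$ is bounded by a polynomial in $c$.
More precisely, there is an absolute constant $C$ such that
$$|\Out(V)|\le\exp(Cc^3\log c)$$
for every holomorphic VOA $V$ of central charge $c$ (Theorem \ref{Main}).
For solvable subgroups we obtain the explicit bound $\exp(8300c^3)$, without the classification of finite simple groups.
When $V_1=0$, every abelian subgroup of $\Aut(V)$ is generated by $170c^2$ elements (Corollary \ref{CZero}).
This limits all the ways in which $V$ can be a simple current extension.
Tensor powers of $V^\natural$ show that $\log|\Out(V)|$ can be of order $c\log c$, and we do not determine the optimal exponent.
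For abelian groups acting faithfully on the Griess algebra, however, our bound on the rank is linear in $c$, which is the correct order.

\medskip

The proof has three steps.
In the first, we show that $\dim V_n\le e^{4\sqrt{cn}}$ for every $n$, with no constant depending on $V$.
We embed high tensor powers of the space of quasi-primary vectors of weight $n$ into $V$, and then apply the asymptotic growth of the character.
The embedding is a quantitative form of the linear independence of vertex operators used in \cite{DM1}.

In the second step, we consider a grading of $V$ by an abelian group, and let $w(\chi)$ be the lowest weight of the component indexed by $\chi$.
We prove the parallelogram inequality
$$w(\chi+\psi)+w(\chi-\psi)\le 2w(\chi)+2w(\psi).$$
It follows that $d$ independent components of small weight produce about $2^d$ components whose weight is only linear in $d$.
Together with the first step, this bounds $d$.
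The inequality comes from counting zeros of a four-point function, in the spirit of the degree formula for conformal blocks in \cite{Fa}.
The use of independent sets is borrowed from additive combinatorics (cf. \cite{Ch}).

In the third step, we show that an automorphism of finite order which is exponentially close to the identity in weights at most $5c$ is inner.
Modular invariance forces its twisted module to have the same dimensions as $V$ near weights $0$ and $1$.
The translation operator then acts on the lowest vector as a current, and this current generates the automorphism.
Modular invariance has been used to find light charged states in \cite{BDFK,LS}, and test functions with compactly supported Fourier transform were applied to characters in \cite{MZ}.
The three steps together bound the nilpotent subgroups of $\Out(V)$, and finite group theory does the rest.

\medskip

This article is arranged as follows.
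Section 1 collects the facts that we quote.
In Section 2, we bound the dimensions of the weight spaces.
In Section 3, we study gradings by finite abelian groups and their normalizers.
In Section 4, we study automorphisms close to the identity.
In Section 5, we prove the main theorem and apply it to simple current extensions.

\medskip

All VOAs in this article are over $\C$, and logarithms are natural.
We write $Y(v,z)=\sum v_nz^{-n-1}$ for vertex operators, $L(n)$ for the Virasoro operators, and $V_{\le N}=\bigoplus_{n\le N}V_n$.
For a finite abelian group $A$, its character group $A^*$ is written additively.

\section{Preliminaries}
This section recalls the results on VOAs and finite groups on which the proofs rely.
We refer to \cite{FLM,FHL} for the basic notions.

\subsection{Invariant forms and correlation functions}\label{SCor}
We call a VOA $V$ {\it self-dual} if $V=\bigoplus_{n\ge0}V_n$, $V_0=\C\1$, and $V$ has a non-degenerate invariant bilinear form.
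We normalize the form by $(\1,\1)=1$.
Such a VOA is simple, and the form is symmetric and preserved by $\Aut(V)$ \cite{Li}.
Hence the fixed points of a finite automorphism group form a self-dual VOA again.

Let $Q_n=\{v\in V_n\mid L(1)v=0\}$.
For $n\ge1$ there is an orthogonal decomposition $V_n=Q_n\oplus L(-1)V_{n-1}$ (cf. \cite{DLiM}), so the form is non-degenerate on $Q_n$.
The invariance of the form gives
\begin{equation}\label{EPair}
a_{2n-1}b=(-1)^n(a,b)\1\qquad(a,b\in Q_n).
\end{equation}

Let $u,v,v^1,\dots,v^r\in V$ be homogeneous.
By \cite{FHL}, the series
$$(u,Y(v^1,z_1)\cdots Y(v^r,z_r)v)$$
converges absolutely for $|z_1|>\dots>|z_r|>0$ to a rational function, which does not depend on the order of the operators.
Its poles lie on $z_i=0$ and $z_i=z_j$.
Its expansion along $z_i=z_j$ is obtained by replacing the two operators by $Y(Y(v^i,z_i-z_j)v^j,z_j)$, so the pole there has order at most $\wt v^i+\wt v^j$.
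If $u=v=\1$, then the function has no pole along $z_i=0$, and it is homogeneous of degree $-\sum\wt v^i$.

\subsection{Holomorphic VOAs and twisted modules}
A self-dual VOA $V$ is {\it holomorphic} if it is rational and $C_2$-cofinite, and $V$ is its only irreducible module.
We exclude the trivial VOA $\C$.
The central charge $c$ is then a positive multiple of $8$.
For $c<24$ there are only three such VOAs, all associated with lattices \cite{DM3}.
So we always assume that $c\ge24$.

For $g\in\Aut(V)$ of finite order, set
$$T_g(\tau)=\sum_{n\ge0}\tr(g|V_n)\,e^{2\pi i(n-c/24)\tau}.$$
Our convention for a $g$-twisted module is that the modes $v_n$ have $n\in\theta+\Z$ when $gv=e^{-2\pi i\theta}v$.

\begin{thm}[\cite{Zh,DLM,EMS}]\label{TMod}
Let $V$ be holomorphic and let $g\in\Aut(V)$ have finite order.
Then $V$ has a unique irreducible $g$-twisted module $M=\bigoplus_{h\in\Q}M_h$.
Its $L(0)$-eigenspaces $M_h$ are finite-dimensional and vanish for $h\ll0$.
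On the upper half plane we have
$$T_g(-1/\tau)=\gamma\sum_h\dim M_h\,e^{2\pi i(h-c/24)\tau},$$
where both sides converge absolutely and $\gamma$ is a constant with $|\gamma|=1$.
Moreover, $T_1(-1/\tau)=T_1(\tau)$.
\end{thm}

The transformation law is in \cite{DLM}.
For the constant, see Section 5 of \cite{EMS}.

\begin{lem}\label{LGrowth}
Let $V$ be holomorphic.
Then there is a constant $K$, depending on $V$, such that
\begin{equation}\label{EGrowth}
\dim V_{\le N}\le K\exp\bigl(\pi\sqrt{2cN/3}\bigr)\qquad\text{for all }N\ge0.
\end{equation}
\end{lem}
\begin{proof}
Put $k=c/24$ and $K'=\sum_n\dim V_ne^{-2\pi n}$.
For $0<y\le1$ we have $T_1(iy)=T_1(i/y)\le K'e^{2\pi k/y}$.
Hence $\dim V_{\le N}\le K'e^{2\pi(Ny+k/y)}$.
For $N\ge k$, the choice $y=\sqrt{k/N}$ gives (\ref{EGrowth}).
The remaining values of $N$ are covered by enlarging the constant.
\end{proof}

\begin{lem}\label{LNonzero}
Let $M$ be a $g$-twisted module of a simple VOA $V$.
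If $v\in V$ and $x\in M$ are non-zero, then $Y(v,z)x\neq0$.
\end{lem}
\begin{proof}
By weak associativity, $\{v\in V\mid Y(v,z)x=0\}$ is an ideal of $V$.
It does not contain $\1$, so it is zero.
\end{proof}

\subsection{Automorphism groups}
Let $\Inn(V)$ be the group generated by the automorphisms $\exp(u_0)$, $u\in V_1$.

\begin{thm}[\cite{DG,Ha}]\label{TAut}
Let $V$ be holomorphic.
Then $\Aut(V)$ is a linear algebraic group acting rationally on each $V_n$, and its identity component is $\Inn(V)$.
In particular, $\Out(V)=\Aut(V)/\Inn(V)$ is finite.
\end{thm}

A complex linear algebraic group has a finite subgroup meeting every connected component \cite[Lemme 5.11]{BS}.
Hence some finite subgroup of $\Aut(V)$ maps onto $\Out(V)$.

\subsection{Nilpotent subgroups of finite groups}
The following lemma is known to group theorists (cf. \cite{Py}).
We include a proof of the form that we need.

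\begin{lem}\label{LGroup}
Let $\Gamma$ be a finite group whose nilpotent subgroups all have order at most $e^b$, where $b\ge3$.
\begin{enumerate}
\item Every solvable subgroup of $\Gamma$ has order at most $e^{13b/4}$.
\item We have $\log|\Gamma|\le C_0b\log b$ for an absolute constant $C_0$.
\end{enumerate}
\end{lem}
\begin{proof}
By the P\'alfy--Wolf theorem, a solvable group with Fitting subgroup $F$ has order at most $|F|^{13/4}$ (see \cite[Section 3]{MW}).
This gives (1).

For a simple group $S$, let $f(S)$ be the largest order of a Sylow subgroup of $S$.
Let $f(\Gamma)$ be the product of $f(S)$ over the composition factors of $\Gamma$.
We show by induction on $|\Gamma|$ that $\Gamma$ has a solvable subgroup of order at least $f(\Gamma)$.
Let $N$ be a minimal normal subgroup.
If $N$ is abelian, we apply induction to $\Gamma/N$.
Otherwise, let $R$ be a Sylow subgroup of $N$ of order $f(N)$.
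By the Frattini argument, the proper subgroup $N_\Gamma(R)$ maps onto $\Gamma/N$, and $R$ is normal in the kernel.
So $f(N_\Gamma(R))\ge|R|f(\Gamma/N)=f(\Gamma)$, and we apply induction to $N_\Gamma(R)$.

By (1), we now have $\log f(\Gamma)\le13b/4$.
If a simple group $S$ is not alternating, then $\log|S|=O(\log f(S))$ by the classification of finite simple groups.
Indeed, for groups of Lie type we may use the Sylow subgroup in the defining characteristic.
If a composition factor $S$ is alternating of degree $n$, then $f(S)\ge2^{\lfloor n/2\rfloor-1}$ and $|S|\le n^n$.
Hence $n=O(b)$ and $\log|S|=O(\log b\cdot\log f(S))$.
Summing over the composition factors gives (2).
\end{proof}

\section{Dimensions of weight spaces}
The constant $K$ in (\ref{EGrowth}) depends on $V$.
In this section, we remove it by a tensor power argument.

\begin{pro}\label{PInj}
Let $V$ be a self-dual VOA and let $h,m\ge1$.
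Then
$$(\dim Q_h)^m\le\dim V_{\le2hm^2}.$$
\end{pro}
\begin{proof}
Fix real numbers $s_1>\dots>s_m>0$.
For $a=a^1\otimes\dots\otimes a^m\in Q_h^{\otimes m}$, let $\varphi_n(a)$ be the component in $V_n$ of
$$Y(a^1,s_1)\cdots Y(a^m,s_m)\1.$$
This defines a linear map $\varphi_n:Q_h^{\otimes m}\to V_n$.
It suffices to show that $a=0$ whenever $\varphi_n(a)=0$ for all $n\le2hm^2$.

For $b=b^1\otimes\dots\otimes b^m\in Q_h^{\otimes m}$, consider the rational function
$$F_{a,b}(t)=t^{hm}\bigl(\1,Y(b^1,s_1)\cdots Y(b^m,s_m)Y(a^1,ts_1)\cdots Y(a^m,ts_m)\1\bigr),$$
and extend the definition bilinearly in $a$ and $b$.
For small $t$ we have
\begin{equation}\label{EExp}
F_{a,b}(t)=\sum_{n\ge0}t^n\bigl(\1,Y(b^1,s_1)\cdots Y(b^m,s_m)\varphi_n(a)\bigr).
\end{equation}
So $F_{a,b}$ is regular at $0$.
By homogeneity, $F_{a,b}(t)=F_{b,a}(1/t)$, so it is also regular at $\infty$.
By Section \ref{SCor}, its denominator therefore divides $\prod_{i,j}(ts_i-s_j)^{2h}$.
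Hence $F_{a,b}$ has at most $2hm^2$ zeros, counted with multiplicity, unless it vanishes identically.

Suppose that $\varphi_n(a)=0$ for all $n\le2hm^2$.
By (\ref{EExp}), $F_{a,b}$ vanishes at $0$ to order greater than $2hm^2$, so $F_{a,b}=0$ for every $b$.
On the other hand, as $t\to1$ the point $ts_i$ approaches $s_i$ and no other points collide.
By (\ref{EPair}),
$$\lim_{t\to1}(t-1)^{2hm}F_{a,b}(t)=(-1)^{hm}(a,b)\prod_{i=1}^ms_i^{-2h},$$
where $(a,b)$ is the product form on $Q_h^{\otimes m}$.
This form is non-degenerate, so $a=0$.
\end{proof}

\begin{thm}\label{TDim}
Let $V$ be a self-dual VOA satisfying {\rm(\ref{EGrowth})} for some $K$ and some $c\ge24$.
Then
\begin{equation}\label{EDim}
\dim V_{\le n}\le e^{4\sqrt{cn}}\qquad\text{for all }n\ge0.
\end{equation}
In particular, this holds for every holomorphic VOA of central charge $c$.
\end{thm}
\begin{proof}
By Proposition \ref{PInj} and (\ref{EGrowth}),
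$$(\dim Q_h)^m\le K\exp\bigl(2\pi m\sqrt{ch/3}\bigr).$$
Taking $m$-th roots and letting $m\to\infty$, we obtain $\dim Q_h\le e^{3.63\sqrt{ch}}$.
Since $V_{\le n}$ is spanned by the spaces $L(-1)^jQ_h$ with $h+j\le n$, its dimension is at most $(n+1)^2e^{3.63\sqrt{cn}}$.
Finally, $2\log(n+1)\le1.7\sqrt n\le0.37\sqrt{cn}$.
\end{proof}

\section{Gradings by finite abelian groups}
In this section, $V$ is a self-dual VOA and $A$ is a finite abelian subgroup of $\Aut(V)$.
Then $V=\bigoplus_{\chi\in A^*}V(\chi)$, where $A$ acts on $V(\chi)$ by $\chi$.
Let $w(\chi)$ be the lowest weight of $V(\chi)$, with $w(\chi)=\infty$ if $V(\chi)=0$.
The invariant form pairs $V(\chi)_n$ and $V(-\chi)_n$ non-degenerately.
Hence $w(-\chi)=w(\chi)$, and clearly $w(0)=0$.

\subsection{The parallelogram inequality}
\begin{pro}\label{PPar}
For all $\chi,\psi\in A^*$,
$$w(\chi+\psi)+w(\chi-\psi)\le2w(\chi)+2w(\psi).$$
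\end{pro}
\begin{proof}
We may assume that $h=w(\chi)$ and $k=w(\psi)$ are finite.
Choose $a\in V(\chi)_h$, $a'\in V(-\chi)_h$, $b\in V(\psi)_k$ and $b'\in V(-\psi)_k$ with $(a',a)=(b',b)=1$.
Since $L(1)$ commutes with $A$ and lowers the weight, we have $a,a'\in Q_h$.
Let $F(z)$ be the rational function
$$F(z)=(b',Y(a',1)Y(a,z)b).$$
Its poles lie in $\{0,1,\infty\}$.
By (\ref{EPair}), it has a pole of order exactly $2h$ at $z=1$, with leading coefficient $\pm1$.
In particular $F\ne0$.

The component of weight $n$ in $Y(a,z)b$ lies in $V(\chi+\psi)$ and is proportional to $z^{n-h-k}$.
Hence
$$\ord_0F\ge w(\chi+\psi)-h-k.$$
For $|z|>1$ we have $F(z)=(b',Y(a,z)Y(a',1)b)$.
The component of weight $n$ in $Y(a',1)b$ lies in $V(\psi-\chi)$ and contributes a multiple of $z^{k-h-n}$.
Hence
$$\ord_\infty F\ge w(\chi-\psi)+h-k.$$
A non-zero rational function has as many zeros as poles, so $\ord_0F+\ord_\infty F\le2h$.
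Adding the two estimates gives the proposition.
\end{proof}

\begin{cor}\label{CSign}
For $\chi_1,\dots,\chi_d\in A^*$, the average of $w(\sum_i\varepsilon_i\chi_i)$ over all signs $\varepsilon_i\in\{\pm1\}$ is at most $\sum_iw(\chi_i)$.
\end{cor}
\begin{proof}
Average first over $\varepsilon_d$ using Proposition \ref{PPar}, and then use induction on $d$.
\end{proof}

\subsection{Ranks and normalizers}
From now on in this section, we assume that $V$ satisfies (\ref{EDim}) for some $c\ge24$, and we fix an integer $W\ge1$.
Let $S=\{\chi\in A^*\mid w(\chi)\le W\}$ be the set of characters of $A$ occurring in $V_{\le W}$.
By (\ref{EDim}),
\begin{equation}\label{ES}
|S|\le e^{4\sqrt{cW}}.
\end{equation}
The next theorem shows that $S$ is spanned by a much smaller set.

\begin{thm}\label{TRank}
There are $\chi_1,\dots,\chi_d\in S$ with $d\le34cW$ such that every element of $S$ has the form $\sum_in_i\chi_i$ with $n_i\in\{0,\pm1\}$.
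In particular, if $A$ acts faithfully on $V_{\le W}$, then $A$ is generated by at most $34cW$ elements.
\end{thm}
\begin{proof}
Choose a maximal subset $\{\chi_1,\dots,\chi_d\}$ of $S$ which satisfies no non-trivial relation with coefficients in $\{0,\pm1\}$.
By maximality, every element of $S$ has the required form.
It remains to bound $d$, and we may assume that $d\ge1$.

For signs $\varepsilon_i$ and a subset $I$ of $\{1,\dots,d\}$, set $\chi_{\varepsilon,I}=\sum_{i\in I}\varepsilon_i\chi_i$.
By Corollary \ref{CSign}, the average of $w(\chi_{\varepsilon,I})$ over all pairs $(\varepsilon,I)$ is at most $dW/2$.
Fix signs $\varepsilon$ for which the average over $I$ is at most $dW/2$.
Then $w(\chi_{\varepsilon,I})\le dW$ for at least half of the subsets $I$.
By the choice of the $\chi_i$, the $2^d$ characters $\chi_{\varepsilon,I}$ are distinct.
Hence
$$2^{d-1}\le\dim V_{\le dW}\le e^{4\sqrt{cdW}}.$$
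Suppose that $d>34cW$.
Then $d>816$, so $(d-1)\log2>0.69d$.
The inequality above now gives $d<16cW/0.69^2<34cW$, a contradiction.

If $A$ acts faithfully on $V_{\le W}$, then $S$ generates $A^*\cong A$.
This proves the last assertion.
\end{proof}

\begin{cor}\label{CNorm}
Suppose that $A$ acts faithfully on $V_{\le W}$.
Then
$$|N_{\Aut(V)}(A):C_{\Aut(V)}(A)|\le\exp\bigl(136(cW)^{3/2}\bigr).$$
\end{cor}
\begin{proof}
The quotient of the normalizer by the centralizer acts faithfully on $A^*$ and preserves $S$.
Each of its elements is determined by the images of $\chi_1,\dots,\chi_d$.
So its order is at most $|S|^d$, and we apply (\ref{ES}) and Theorem \ref{TRank}.
\end{proof}

\begin{note}\label{NSharp}
For fixed $W$, the bound in Theorem \ref{TRank} has the correct order in $c$.
Indeed, the group of order $2^{10}$ considered in \cite{Sh} acts faithfully on $V^\natural_2$.
Hence an elementary abelian $2$-group of rank $10m$ acts faithfully on the Griess algebra of $(V^\natural)^{\otimes m}$, whose central charge is $24m$.
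\end{note}

\section{Automorphisms close to the identity}
The results of Section 3 concern groups which are visible in small weights, and they do not bound the order of a cyclic group.
The following theorem deals with both points.

\begin{thm}\label{TClose}
Let $V$ be a holomorphic VOA of central charge $c$, and let $g\in\Aut(V)$ have finite order.
Suppose that every eigenvalue $\zeta$ of $g$ on $V_{\le5c}$ satisfies $|\zeta-1|\le e^{-5c}$.
Then $g\in\Inn(V)$.
\end{thm}

Throughout this section, $V$ and $g$ are as in the theorem, and $M$ is the irreducible $g$-twisted module.
For $j\in\Z$, set
$$M[j]=\bigoplus_{j-1/2\le h<j+1/2}M_h.$$

\subsection{Low weights of the twisted module}
\begin{lem}\label{LLow}
Every weight $h<3/2$ of $M$ lies within $\epsilon=112e^{-3c/2}$ of an integer.
Moreover, $\dim M[j]=\dim V_j$ for all integers $j\le1$.
\end{lem}
\begin{proof}
Set
$$\eta=\sum_{n\ge0}|\tr(1-g\,|\,V_n)|\,e^{-\pi n}.$$
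By Theorem \ref{TDim}, $\dim V_n\le e^{4\sqrt{cn}}\le e^{2c+2n}$, so $\dim V_n\,e^{-\pi n}\le e^{2c-n}$.
We use the hypothesis on $g$ for $n\le5c$, and the trivial bound $2\dim V_n$ on the trace for $n>5c$.
This gives
\begin{equation}\label{EEta}
\eta\le2e^{-5c}e^{2c}+2e^{2c}e^{-5c}=4e^{-3c}.
\end{equation}

For $-1\le t\le1$, put $\tau=t+i$ and
$$f(t)=\sum_n\dim V_n\,e^{2\pi in\tau}-\gamma\sum_h\dim M_h\,e^{2\pi ih\tau}.$$
By Theorem \ref{TMod}, $f(t)=e^{2\pi ic\tau/24}(T_1-T_g)(-1/\tau)$.
The imaginary part of $-1/\tau$ lies in $[1/2,1]$, so $|(T_1-T_g)(-1/\tau)|\le e^{2\pi c/24}\eta$.
Hence $|f(t)|\le\eta$.

In the combination $\frac12f(0)-\frac14f(1)-\frac14f(-1)$, the terms coming from $V$ cancel.
Since $|\gamma|=1$, we obtain
\begin{equation}\label{ESin}
\sum_h\dim M_h\,e^{-2\pi h}\sin^2\pi h\le\eta.
\end{equation}
So a weight $h<3/2$ of $M$ satisfies $\sin^2\pi h\le e^{3\pi}\eta$.
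As $|\sin\pi s|\ge2|s|$ for $|s|\le1/2$, the first assertion follows from (\ref{EEta}).

Now let $j\le1$, and set $\rho(s)=e^{-2\pi s}(\sin\pi s/\pi s)^2$, with $\rho(0)=1$.
We have
$$\int_{-1}^1(1-|t|)\,e^{2\pi is(t+i)}\,dt=\rho(s),$$
and $\rho$ vanishes at the non-zero integers.
Integrating $(1-|t|)e^{-2\pi ij\tau}f(t)$ and using $|\gamma|=1$ again, we obtain
\begin{equation}\label{EFejer}
\Bigl|\dim V_j-\sum_h\dim M_h\,\rho(h-j)\Bigr|\le e^{2\pi j}\eta.
\end{equation}
If $|s|\ge1/2$, then $\rho(s)\le e^{-2\pi s}\sin^2\pi s$.
By (\ref{ESin}), the weights not occurring in $M[j]$ therefore contribute at most $e^{2\pi j}\eta$ to the sum.
The weights of $M[j]$ satisfy $|h-j|\le\epsilon$, and so $|\rho(h-j)-1|\le7\epsilon$.
Hence (\ref{EFejer}) gives
$$|\dim V_j-\dim M[j]|\le7\epsilon\dim M[j]+2e^{2\pi}\eta.$$
Since $\dim V_j\le e^{4\sqrt c}\le e^c$, this inequality first shows that $\dim M[j]\le4e^c$.
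Its right side is then at most $3136e^{-c/2}+8e^{2\pi-3c}$, which is less than $1$ for $c\ge24$.
Thus the two dimensions are equal.
\end{proof}

\subsection{Construction of a current}
By Lemma \ref{LLow}, $M[j]=0$ for $j<0$, and $M[0]$ is spanned by a single vector $x$.
Let $h_0$ be its weight.

\begin{lem}\label{LCur}
There is $u\in V_1$ such that $gu=u$ and $L(-1)x=u_{-1}x$.
\end{lem}
\begin{proof}
For $a,b\in V_1$, write $[a,b]=a_0b$ and $a_1b=\langle a,b\rangle\1$.
By (\ref{EPair}), the form $\langle\cdot,\cdot\rangle$ is non-degenerate and $g$-invariant.
If $a$ is an eigenvector of $g$, then by hypothesis we may write $ga=e^{-2\pi i\theta_a}a$ with $|\theta_a|\le e^{-5c}$.
For $n\in\Z$, let $a(n)$ be the operator $a_{n+\theta_a}$ on $M$, and extend this definition linearly to all $a\in V_1$.
By Lemma \ref{LLow}, $a(n)$ maps $M[j]$ to $M[j-n]$ for $j\le1$.

Let $a$ and $b$ be eigenvectors of $g$.
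Note that $\langle a,b\rangle=0$ unless $\theta_a+\theta_b=0$.
So the commutator formula on $M$ reads
$$[a(n),b(-n)]=[a,b]_{\theta_a+\theta_b}+(n+\theta_a)\langle a,b\rangle.$$
Subtracting the case $n=0$ from the case $n=1$, we obtain
$$[a(1),b(-1)]=[a(0),b(0)]+\langle a,b\rangle.$$
The operators $a(0)$ and $b(0)$ preserve the line $\C x$, so their commutator kills $x$.
Also $a(1)x\in M[-1]=0$.
Hence
$$a(1)b(-1)x=\langle a,b\rangle x\qquad(a,b\in V_1).$$
This shows that the map $b\mapsto b(-1)x$ from $V_1$ to $M[1]$ is injective.
By Lemma \ref{LLow}, it is bijective.
So $L(-1)x=u(-1)x$ for a unique $u\in V_1$.
For an eigenvector $b$, the vector $b(-1)x$ has weight $h_0+1-\theta_b$, while $L(-1)x$ has weight $h_0+1$.
Therefore $u$ is fixed by $g$, and $u(-1)=u_{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TClose}]
Let $u$ be as in Lemma \ref{LCur}, and set $D=L(-1)-u_{-1}$.
Then $Dx=0$.
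The operators $g$ and $u_0$ on $V$ commute with each other, with $L(0)$, and with all $u_n$.
Let $E\ne0$ be a joint generalized eigenspace of $g$ and $u_0$ in $V$, with eigenvalues $\zeta$ and $\lambda$.
Choose an eigenvector $v$ of $u_0$ in the lowest weight space of $E$.
Then $gv=\zeta v$, $u_0v=\lambda v$, and $u_nv=0$ for $n\ge1$.

On $M$ we have $[L(-1),Y(v,z)]=\frac{d}{dz}Y(v,z)$ and $[u_{-1},Y(v,z)]=\lambda z^{-1}Y(v,z)$.
Hence
$$\Bigl(\frac{d}{dz}-\frac{\lambda}{z}\Bigr)Y(v,z)x=D\,Y(v,z)x.$$
By Lemma \ref{LNonzero}, $Y(v,z)x\ne0$.
Let $z^s$ be the lowest power occurring in it.
Comparing the coefficients of $z^{s-1}$ gives $s=\lambda$.
Since $M$ is $g$-twisted, we also have $e^{2\pi is}=\zeta$.

Thus $g$ acts as $e^{2\pi i\lambda}$ on the generalized $\lambda$-eigenspace of $u_0$, for every $\lambda$.
In other words, $g$ is the semisimple part of $\exp(2\pi iu_0)$.
By Theorem \ref{TAut}, $\Inn(V)$ is a closed subgroup of $\Aut(V)$, so it contains the Jordan components of its elements.
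Therefore $g\in\Inn(V)$.
\end{proof}

\section{Orders of automorphism groups}
In this section, $V$ is a holomorphic VOA of central charge $c$.

\subsection{The main theorem}
Choose a finite subgroup $G$ of $\Aut(V)$ which maps onto $\Out(V)$.
Let $G_0$ be the kernel of the action of $G$ on $V_{\le5c}$, and set $\Gamma=G/G_0$.
By Theorem \ref{TClose}, $G_0\subset\Inn(V)$.
So we obtain a surjective homomorphism
$$\pi:\Gamma\to\Out(V).$$
The group $\Gamma$ acts on the self-dual VOA $U=V^{G_0}$, which satisfies (\ref{EDim}) by Theorem \ref{TDim}.
It acts faithfully on $U_{\le5c}=V_{\le5c}$.
Hence the results of Section 3 apply to $U$, with $W=5c$, for every abelian subgroup of $\Gamma$.

\begin{lem}\label{LAb}
If $A$ is an abelian subgroup of $\Gamma$, then $|\pi(A)|\le\exp(1020c^3)$.
\end{lem}
\begin{proof}
Let $\chi_1,\dots,\chi_d$ be as in Theorem \ref{TRank}, so that $d\le170c^2$.
If $d=0$, then $A$ is trivial.
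Otherwise, divide the unit circle into at most $e^{6c}$ arcs of length at most $e^{-5c}/d$.
This is possible because $340\pi c^2+1\le e^c$.

Suppose that $\chi_i(g)$ and $\chi_i(g')$ lie in the same arc for every $i$, where $g,g'\in A$.
Then $|\chi_i(g^{-1}g')-1|\le e^{-5c}/d$ for all $i$.
By Theorem \ref{TRank}, every eigenvalue of $g^{-1}g'$ on $V_{\le5c}$ is a product of at most $d$ of the numbers $\chi_i(g^{-1}g')^{\pm1}$.
So it lies within $e^{-5c}$ of $1$.
Applying Theorem \ref{TClose} to a preimage of $g^{-1}g'$ in $G$, we obtain $\pi(g)=\pi(g')$.
Therefore $|\pi(A)|\le e^{6cd}\le\exp(1020c^3)$.
\end{proof}

\begin{pro}\label{PNil}
Every nilpotent subgroup of $\Out(V)$ has order at most $\exp(2550c^3)$.
\end{pro}
\begin{proof}
Let $N$ be such a subgroup.
Choose a subgroup $P$ of $\Gamma$ which is minimal subject to $\pi(P)=N$.
By minimality, the kernel of $\pi$ on $P$ lies in every maximal subgroup of $P$.
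So the Frattini quotient of $P$ is nilpotent, and hence $P$ is nilpotent.

Let $A$ be a maximal abelian normal subgroup of $P$.
Since $P$ is nilpotent, $C_P(A)=A$.
By Corollary \ref{CNorm},
$$|P:A|\le\exp\bigl(136\cdot5^{3/2}c^3\bigr)\le\exp(1530c^3).$$
Since $|N|\le|P:A|\,|\pi(A)|$, the proposition follows from Lemma \ref{LAb}.
\end{proof}

Combining Proposition \ref{PNil} with Lemma \ref{LGroup}, we obtain the main result of this article.

\begin{thm}\label{Main}
There is an absolute constant $C$ such that the following hold for every holomorphic VOA $V$ of central charge $c$.
\begin{enumerate}
\item Every solvable subgroup of $\Out(V)$ has order at most $\exp(8300c^3)$.
\item $|\Out(V)|\le\exp(Cc^3\log c)$.
\end{enumerate}
\end{thm}

\subsection{VOAs with trivial weight one space}
Suppose that $V_1=0$.
Then $\Inn(V)=1$, so $G=\Aut(V)$, $G_0=1$ and $\pi$ is an isomorphism.
Theorems \ref{TRank} and \ref{Main} and Lemma \ref{LAb} now give the following.

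\begin{cor}\label{CZero}
Let $V$ be a holomorphic VOA of central charge $c$ with $V_1=0$.
\begin{enumerate}
\item $\Aut(V)$ acts faithfully on $V_{\le5c}$, and $|\Aut(V)|\le\exp(Cc^3\log c)$.
\item Every abelian subgroup of $\Aut(V)$ is generated by at most $170c^2$ elements and has order at most $\exp(1020c^3)$.
\end{enumerate}
\end{cor}

If $V=\bigoplus_{\alpha\in A}V(\alpha)$ is a simple current extension of $V(0)$ graded by a finite abelian group $A$, then $A^*$ acts faithfully on $V$ by automorphisms (cf. \cite[Section 2]{Sh}).
So part (2) applies to $A^*\cong A$.

\begin{cor}
Let $V$ be a holomorphic VOA of central charge $c$ with $V_1=0$.
If $V$ is a simple current extension graded by a finite abelian group $A$, then $A$ is generated by at most $170c^2$ elements, and $|A|\le\exp(1020c^3)$.
\end{cor}

\begin{rem}
The wreath product of the Monster with $Sym_m$ acts faithfully on $(V^\natural)^{\otimes m}$, and its order is at least $m^m$.
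Let $B(c)$ be the maximum of $\log|\Out(V)|$ over the holomorphic VOAs of central charge $c$.
For $c$ divisible by $24$, we thus have
$$\frac{c}{24}\log\frac{c}{24}\le B(c)\le Cc^3\log c.$$
We do not know whether $B(c)=O(c\log c)$, which would be the exact analogue of Minkowski's bound.
By Note \ref{NSharp}, Theorem \ref{TRank} has the correct order for fixed $W$.
The extra factor of $c$ in our general bound on the rank comes from the weight $5c$ in Theorem \ref{TClose}.
\end{rem}

\begin{thebibliography}{BDFK}
\small
\bibitem[BDFK]{BDFK} N. Benjamin, E. Dyer, A. L. Fitzpatrick and S. Kachru, Universal bounds on charged states in 2d CFT and 3d gravity, J. High Energy Phys. (2016), no. 8, 041.
\bibitem[BLS]{BLS} K. Betsumiya, C. H. Lam and H. Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24, arXiv:2203.15992.
\bibitem[BS]{BS} A. Borel and J.-P. Serre, Th\'eor\`emes de finitude en cohomologie galoisienne, Comment. Math. Helv. 39 (1964), 111--164.
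\bibitem[Ch]{Ch} M.-C. Chang, A polynomial bound in Freiman's theorem, Duke Math. J. 113 (2002), 399--419.
\bibitem[DG]{DG} C. Dong and R. L. Griess, Jr., Automorphism groups and derivation algebras of finitely generated vertex operator algebras, Michigan Math. J. 50 (2002), 227--239.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine, Comm. Math. Phys. 214 (2000), 1--56.
\bibitem[DLiM]{DLiM} C. Dong, Z. Lin and G. Mason, On vertex operator algebras as $sl_2$-modules, in: Groups, difference sets, and the Monster, de Gruyter, 1996, 349--362.
\bibitem[DM1]{DM1} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997), 305--321.
\bibitem[DM2]{DM2} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, Int. Math. Res. Not. (2004), 2989--3008.
\bibitem[DM3]{DM3} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, Pacific J. Math. 213 (2004), 253--266.
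\bibitem[EMS]{EMS} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, J. Reine Angew. Math. 759 (2020), 61--99.
\bibitem[Fa]{Fa} N. Fakhruddin, Chern classes of conformal blocks, Contemp. Math. 564 (2012), 145--176.
\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex operator algebras and the Monster, Academic Press, 1988.
\bibitem[Ha]{Ha} J. Han, Inner derivations and automorphism groups of vertex operator algebras, arXiv:2611.28814.
\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994), 279--297.
\bibitem[LS]{LS} Y.-H. Lin and S.-H. Shao, $\Z_N$ symmetries, anomalies, and the modular bootstrap, Phys. Rev. D 103 (2021), 125001.
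\bibitem[MW]{MW} O. Manz and T. R. Wolf, Representations of solvable groups, Cambridge Univ. Press, 1993.
\bibitem[Mi]{Mi} H. Minkowski, Zur Theorie der positiven quadratischen Formen, J. Reine Angew. Math. 101 (1887), 196--202.
\bibitem[MZ]{MZ} B. Mukhametzhanov and A. Zhiboedov, Modular invariance, tauberian theorems and microcanonical entropy, J. High Energy Phys. (2019), no. 10, 261.
\bibitem[Py]{Py} L. Pyber, How abelian is a finite group?, in: The mathematics of Paul Erd\H os I, Springer, 1997, 372--384.
\bibitem[Sh]{Sh} H. Shimakura, Lifts of automorphisms of vertex operator algebras in simple current extensions, Math. Z. 256 (2007), 491--508.
\bibitem[Zh]{Zh} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.
\end{thebibliography}

\end{document}
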